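\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\Int}{\ensuremath{{\textstyle\int}}}
\newcommand{\Der}{\ensuremath{\partial}}
\newcommand{\id}{\ensuremath{\mathrm{id}}}
\newcommand{\E}{\ensuremath{\mathrm{E}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\IDO}{\cR\langle\Der,\Int,\Phi\rangle}
\newcommand{\Tirr}{T_{\mathrm{irr}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{example}[theorem]{\bf Example}

\title{Normal forms of integro-differential operators\\ via a generic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

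\begin{abstract}
We give a short proof of the theorem of Raab and Regensburger that integro-differential operators with functionals have unique normal forms.
The original proof combines a diamond lemma for tensor rings with a computer check of 54 ambiguities.
We use neither.
Instead, we apply operators to a generic function and read off their normal forms from the result.
The key observation is that the derivation is bijective on a part of the module generated by this function, so that integration can be obtained from its inverse.
Coefficients and constants may be noncommutative and of any characteristic, and the evaluation need not be multiplicative.
The same argument covers the variant of the theorem for multiplicative functionals.
\end{abstract}

\section{Introduction}

Integro-differential operators are built from multiplication by functions, differentiation, integration, and linear functionals such as point evaluations.
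They form a ring that can be described by generators and relations.
The principal relations are the Leibniz rule and the two halves
\[
 \Der\cdot\Int=1 \quad\text{and}\quad \Int\cdot\Der=1-\E
\]
of the fundamental theorem of calculus.
Raab and Regensburger \cite{RR} set up this ring without assuming that coefficients commute or that the evaluation $\E$ is multiplicative, which admits matrices as well as singular functions.
Their central result says that fourteen rewrite rules bring every operator into a unique normal form.
It is stated informally as Theorem~4.2 of \cite{RR}, precisely as Theorem~A.3, and in its most general form, with arbitrary additional functionals, as Theorem~A.5.

The difficult part is uniqueness.
It cannot be read off from the action of operators on the coefficient ring, since that action is not faithful in general.
In \cite{RR}, it is derived from an extension \cite{HRR} of Bergman's Diamond Lemma \cite{Bergman}, after resolving 54 ambiguities with a Mathematica package.
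We know of no other proof in this generality.
For multiplicative evaluations, the earlier treatments in \cite{Rosenkranz,RosReg,GGR,HRR} also rest on Gr\"obner bases or diamond lemmas.

Here we prove the general theorem by applying operators to a generic function $y$.
On formal sums of terms $fy^{(j)}$ and $f\Int gy$, it is clear how to differentiate, and a few lines show that this derivation is bijective.
We then adjoin formal constants for the values of the functionals and \emph{define} the integral of such a sum by $(1-\E)\Der^{-1}$.
With this definition the relations can be checked at sight, and no integration by parts or nested integral has to be computed.
An operator in normal form is recovered from its value at $y$, which proves uniqueness.

Several ingredients have precedents.
Proving uniqueness of normal forms by acting on them is van der Waerden's trick \cite{vdW}.
The ring of differential operators with $\Der$ inverted was related to integro-differential operators with polynomial coefficients in \cite{RRM,Bavula}.
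Over differential fields of characteristic zero with surjective derivation and algebraically closed constants, Aryapoor \cite[Prop.~3.5]{Aryapoor} identified sums of pseudo-differential operators $f\Der^{-1}g$ with sums of tensors $f\otimes g$ by means of Wronskians.
Haghany and Kassaian \cite{HK} obtain a normal form analytically for operators acting on smooth functions that are flat at the initial point, where $\Der$ is invertible and no evaluation terms occur.
Correcting a right inverse of $\Der$ by $1-\E$ is a standard device, see \cite{PR} and \cite[Thm.~2.4]{RR}.
Our contribution is the module that combines these ideas over an arbitrary integro-differential ring, and the resulting proof.

Section~\ref{sec:IDO} recalls the setting and proves the routine part of the theorem, namely that normal forms exist and have the stated shape.
This part follows \cite{RR} and is included to keep the paper self-contained.
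In Section~\ref{sec:module}, we construct the module.
In Section~\ref{sec:NF}, we deduce uniqueness and then treat multiplicative functionals.

\paragraph{Conventions}
Rings are associative and unital, but need not be commutative.
All tensor products are taken over the ring of constants $\cC$.
A map is called \emph{linear} if it is a homomorphism of $\cC$-bimodules, and \emph{left linear} if it is a homomorphism of left $\cC$-modules.
Numbers of statements in \cite{RR} refer to the arXiv version.

\section{Integro-differential operators}
\label{sec:IDO}

We start with the coefficients.

\begin{definition}
 Let $\cR$ be a ring with a derivation $\Der\colon f\mapsto f'$ and with constants $\cC:=\ker\Der$.
 If $\Int\colon\cR\to\cR$ is a linear map with $\Der\Int=\id$, then $(\cR,\Der,\Int)$ is called an \emph{integro-differential ring} and $\E:=\id-\Int\Der$ is its \emph{evaluation}.
\end{definition}

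We have $\Der\E=0$, $\E\Int=0$, and $\E c=c$ for $c\in\cC$.
So $\E$ is a linear projector onto $\cC$ and $\cR=\cC\oplus\Int\cR$.
From now on, we fix an integro-differential ring and a set $\Phi$ of linear maps $\cR\to\cC$ with $\E\in\Phi$.
Unless stated otherwise, $f,g,h$ range over $\cR$ and $\varphi,\psi$ range over $\Phi$.

Expressions for operators are elements of the tensor ring
\[
 T:=\bigoplus_{n\ge0}M^{\otimes n}
 \quad\text{on}\quad
 M:=\cR\oplus\cC\Der\oplus\cC\Int\oplus\bigoplus_{\varphi\in\Phi}\cC\varphi.
\]
Each summand of $M$ after the first is free of rank one on a symbol that commutes with $\cC$.
We write the product of $T$ as a dot and its unit element as $\varepsilon$.
Thus $\Int\cdot f$ is a tensor of degree two, whereas $\Int f$ and $1$ are elements of $\cR\subseteq M$.

\begin{definition}[{\cite[Def.~A.4]{RR}}]
 The \emph{ring of integro-differential operators with functionals $\Phi$} is $\IDO:=T/J$, where the two-sided ideal $J$ is generated by the relations
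 \begin{gather}
  1=\varepsilon,\qquad f\cdot g=fg,\label{eq:ring}\\
  \Der\cdot f=f\cdot\Der+f',\label{eq:Leibniz}\\
  \Der\cdot\Int=\varepsilon,\qquad \Int\cdot\Der=\varepsilon-\E,\label{eq:FTC}\\
  L\cdot f\cdot\varphi=(Lf)\cdot\varphi\qquad\text{for }L\in\{\Der,\Int\}\cup\Phi.\label{eq:const}
 \end{gather}
\end{definition}

\subsection{Rewrite rules}

To say where a rule applies, we label the direct summands
\[
 \cC,\quad \Int\cR,\quad \cC\Der,\quad \cC\Int,\quad \cC\E,\quad \textstyle\bigoplus_{\varphi\neq\E}\cC\varphi
\]
of $M$ by the letters $\mathsf{K},\tilde{\mathsf{R}},\mathsf{D},\mathsf{I},\mathsf{E},\tilde{\mathsf{\Phi}}$, respectively.
Then $T=\bigoplus_W M_W$, where $W$ runs over the words in these letters and $M_W$ is the corresponding tensor product of summands.
A \emph{pattern} may also contain the letter $\mathsf{R}$, which matches $\mathsf{K}$ and $\tilde{\mathsf{R}}$, and the letter $\mathsf{\Phi}$, which matches $\mathsf{E}$ and $\tilde{\mathsf{\Phi}}$.
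For a pattern $P$, let $M_P$ be the sum of the $M_W$ over all matching words.

Table~\ref{tab:rules} lists the rules of \cite[Table~5]{RR}.
Each consists of a pattern $P$ and a linear map $\rho\colon M_P\to T$.
These maps are well defined because $\Der$, $\Int$, and the functionals are linear.
A \emph{reduction step} on $t\in T$ chooses a rule and patterns $A,B$ such that the component of $t$ in $M_{APB}$ is nonzero, and replaces this component by its image under $\id\otimes\rho\otimes\id$.
The tensors that admit no step are called \emph{irreducible} and form a bimodule $\Tirr$.
A \emph{normal form} of $t$ is an irreducible tensor obtained from $t$ by finitely many steps.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|cr@{\ $\mapsto$\ }l|cr@{\ $\mapsto$\ }l|}
\hline
 $\mathsf{K}$ & $1$ & $\varepsilon$ &
 $\mathsf{D\Phi}$ & $\Der\cdot\varphi$ & $0$\\
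 $\mathsf{RR}$ & $f\cdot g$ & $fg$ &
 $\mathsf{I\Phi}$ & $\Int\cdot\varphi$ & $x\cdot\varphi$\\
 $\mathsf{DR}$ & $\Der\cdot f$ & $f\cdot\Der+f'$ &
 $\mathsf{\Phi\Phi}$ & $\psi\cdot\varphi$ & $(\psi1)\varphi$\\
 $\mathsf{DI}$ & $\Der\cdot\Int$ & $\varepsilon$ &
 $\mathsf{EI}$ & $\E\cdot\Int$ & $0$\\
 $\mathsf{ID}$ & $\Int\cdot\Der$ & $\varepsilon-\E$ &
 $\mathsf{IRD}$ & $\Int\cdot f\cdot\Der$ & $f-\E\cdot f-\Int\cdot f'$\\
 $\mathsf{IR\Phi}$ & $\Int\cdot f\cdot\varphi$ & $F\cdot\varphi$ &
 $\mathsf{IRI}$ & $\Int\cdot f\cdot\Int$ & $F\cdot\Int-\E\cdot F\cdot\Int-\Int\cdot F$\\
 $\mathsf{\Phi R\Phi}$ & $\psi\cdot f\cdot\varphi$ & $(\psi f)\varphi$ &
 $\mathsf{II}$ & $\Int\cdot\Int$ & $x\cdot\Int-\E\cdot x\cdot\Int-\Int\cdot x$\\
\hline
\end{tabular}
\caption{The rewrite rules, with $F:=\Int f$ and $x:=\Int1$ in $\cR$}
\label{tab:rules}
\end{table}

\begin{lemma}\label{lem:ideal}
 The differences of the two sides of the rules generate the ideal $J$.
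 In particular, reduction steps preserve residue classes modulo $J$.
\end{lemma}
\begin{proof}
 The left column consists of the defining relations except for the case $L=\Der$ of \eqref{eq:const}, which follows from $\mathsf{DR}$ and $\mathsf{D\Phi}$.
 It remains to derive the right column modulo $J$.
 Setting $f=1$ in \eqref{eq:const} gives its first three rules.
 The next two are
 \begin{gather*}
  \E\cdot\Int=(\varepsilon-\Int\cdot\Der)\cdot\Int=0,\\
  \Int\cdot f\cdot\Der=\Int\cdot(\Der\cdot f-f')=f-\E\cdot f-\Int\cdot f'.
 \end{gather*}
 In the last identity, replace $f$ by $F$ and multiply by $\Int$ from the right.
 This gives $\mathsf{IRI}$ and, for $f=1$, also $\mathsf{II}$.
\end{proof}

\begin{lemma}\label{lem:existence}
 Every sequence of reduction steps terminates.
 The irreducible tensors are the $\cC$-linear combinations of the tensors
 \begin{equation}\label{eq:forms}
  f\cdot\Der^j,\qquad f\cdot\Int\cdot g,\qquad f\cdot\varphi\cdot h\cdot\Der^j,\qquad f\cdot\varphi\cdot h\cdot\Int\cdot g
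 \end{equation}
 with $j\ge0$, $\varphi\in\Phi$, and $f,g,h\in\Int\cR$.
 Any of $f,g,h$ may be absent, except that $h$ must be present in the last form if $\varphi=\E$.
\end{lemma}
\begin{proof}
 Let the weight of a word be the triple consisting of its number of letters $\mathsf{I}$, its length, and the number of pairs of positions at which a $\mathsf{D}$ stands to the left of a $\mathsf{K}$ or $\tilde{\mathsf{R}}$.
 Weights are well-ordered lexicographically.
 By inspection of the table, a step removes nonzero components of one weight and otherwise changes only components of smaller weight.
 So the finite multiset of weights of the nonzero components decreases in the multiset order.
 The multiset order over a well-ordered set has no infinite descending chain \cite{DM}, which proves termination.

 A tensor is irreducible if and only if the words of its nonzero components avoid all fourteen patterns.
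 In such a word, $\mathsf{K}$ does not occur, $\mathsf{D}$ can be followed only by $\mathsf{D}$, $\mathsf{I}$ only by $\tilde{\mathsf{R}}$, and $\mathsf{I}\tilde{\mathsf{R}}$ by nothing.
 Hence it is a word in $\tilde{\mathsf{R}},\mathsf{E},\tilde{\mathsf{\Phi}}$ followed by $\mathsf{D}^j$, $\mathsf{I}$, or $\mathsf{I}\tilde{\mathsf{R}}$.
 The first part avoids $\mathsf{RR}$, $\mathsf{\Phi\Phi}$, and $\mathsf{\Phi R\Phi}$ precisely if it is a contiguous subword of $\tilde{\mathsf{R}}\mathsf{E}\tilde{\mathsf{R}}$ or $\tilde{\mathsf{R}}\tilde{\mathsf{\Phi}}\tilde{\mathsf{R}}$.
 The only remaining pattern is $\mathsf{EI}$, which accounts for the exception.
\end{proof}

\section{Operators acting on a generic function}
\label{sec:module}

We construct a left $\IDO$-module in two steps.
The first involves only multiplication and differentiation.

\subsection{Inverting the derivation}

Consider the left $\cR$-module
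\[
 V:=\bigoplus_{j\ge0}\cR y_j\ \oplus\ (\cR\otimes\cR),
\]
where $y_0,y_1,\dots$ are free generators and $\cR$ acts on the first tensor factor.
We think of $y_j$ as the $j$-th derivative of a function $y$ and of $f\otimes g$ as $f\Int gy$.
Accordingly, we define an additive map $\Der\colon V\to V$ by
\begin{equation}\label{eq:derV}
 \Der(fy_j):=f'y_j+fy_{j+1}
 \quad\text{and}\quad
 \Der(f\otimes g):=f'\otimes g+fg\,y_0.
\end{equation}
The second formula is balanced over $\cC$, so $\Der$ is well defined.
The Leibniz rule in $\cR$ gives
\begin{equation}\label{eq:LeibnizV}
 \Der(fv)=f\Der v+f'v\qquad\text{for all }v\in V.
\end{equation}
In particular, $\Der$ is left linear.

\begin{lemma}\label{lem:bijective}
 The map $\Der\colon V\to V$ is bijective.
\end{lemma}
\begin{proof}
 Surjectivity follows, with induction on $j$, from
 \begin{gather*}
  fy_0=\Der(1\otimes f),\qquad fy_{j+1}=\Der(fy_j)-f'y_j,\\
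  f\otimes g=\Der\big((\Int f)\otimes g\big)-(\Int f)g\,y_0.
 \end{gather*}
 For injectivity, let $\Der(p+q)=0$ with $p\in\bigoplus_j\cR y_j$ and $q\in\cR\otimes\cR$.
 The component of this equation in $\cR\otimes\cR$ is $(\Der\otimes\id)q=0$.
 Since $\id=\E+\Int\Der$ on $\cR$, we get $q=(\E\otimes\id)q=1\otimes g$ for some $g\in\cR$.
 Hence $\Der p=-gy_0$.
 If $p$ had a highest nonzero term $fy_j$, then $\Der p$ would have the highest term $fy_{j+1}$.
 So $p=0$, and then $g=0$.
\end{proof}

\subsection{Adjoining values of functionals}

Next, we adjoin a formal constant for the value of each $\varphi$ at each $v\in V$.
Apart from left linearity, the only constraint is that $\E$ has to vanish on the integrals $1\otimes g$.
We encode this by left linear projectors $\pi_\varphi\colon V\to V$ with
\begin{equation}\label{eq:piE}
 \pi_\E(1\otimes g)=0\qquad\text{for all }g\in\cR.
\end{equation}
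Specifically, we take $\pi_\varphi:=\id$ for $\varphi\neq\E$ and
\[
 \pi_\E(fy_j):=fy_j,\qquad \pi_\E(f\otimes g):=(f-\E f)\otimes g.
\]
With $V_\varphi:=\pi_\varphi V$, we form the left $\cR$-modules
\[
 U:=\bigoplus_{\varphi\in\Phi}\cR\otimes V_\varphi
 \quad\text{and}\quad
 N:=V\oplus U.
\]
For $w\in V_\varphi$, we write $[w]_\varphi$ for the element $1\otimes w$ in the summand of $U$ indexed by $\varphi$.
So $U$ is additively generated by the elements $f[w]_\varphi$, and $c[w]_\varphi=[cw]_\varphi$ for $c\in\cC$.

On $U$, all operations act through the first tensor factor:
\begin{equation}\label{eq:actU}
 L\big(f[w]_\varphi\big):=(Lf)[w]_\varphi\qquad\text{for }L\in\{\Der,\Int\}\cup\Phi.
\end{equation}
For $v\in V$, we already have $\Der v$.
Using the inverse $\Der^{-1}\colon V\to V$ from Lemma~\ref{lem:bijective}, we set
\begin{equation}\label{eq:actV}
 \varphi v:=[\pi_\varphi v]_\varphi
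 \quad\text{and}\quad
 \Int v:=\Der^{-1}v-\E\Der^{-1}v.
\end{equation}

\begin{lemma}\label{lem:module}
 These operations make $N$ a left $\IDO$-module, in which
 \begin{equation}\label{eq:values}
  \Der^jy_0=y_j,\qquad \Int(gy_0)=1\otimes g,\qquad \varphi w=[w]_\varphi\quad\text{for }w\in V_\varphi.
 \end{equation}
\end{lemma}
\begin{proof}
 The maps $\Der$, $\Int$, and $\varphi$ on $N$ are left linear.
 Together with the action of $\cR$, they therefore define a linear map $M\to\operatorname{End}_{\mathbb{Z}}(N)$, and hence an action of the tensor ring $T$.
 We check the defining relations.

 The relations \eqref{eq:ring} hold because $N$ is an $\cR$-module.
 On $U$, the relations \eqref{eq:Leibniz} and \eqref{eq:FTC} hold because they hold on $\cR$.
 On $V$, relation \eqref{eq:Leibniz} is \eqref{eq:LeibnizV}.
 For $v\in V$, definition \eqref{eq:actV} gives $\Int\Der v=v-\E v$, and it gives $\Der\Int v=v$ because $\Der[w]_\E=0$.
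 This is \eqref{eq:FTC}.
 Finally, every element of $\varphi N$ is a sum of elements $[w]_\psi$, by \eqref{eq:actV} and since $\varphi(g[w]_\psi)=[(\varphi g)w]_\psi$.
 By \eqref{eq:actU}, the operators $L\cdot f$ and $Lf$ agree on such elements, which is \eqref{eq:const}.

 The first and last identities in \eqref{eq:values} are immediate from the definitions.
 The middle one follows from $\Der^{-1}(gy_0)=1\otimes g$ and \eqref{eq:piE}.
\end{proof}

\begin{example}
 The longer rules of Table~\ref{tab:rules} played no role in the construction, but they can be seen to come out of it.
 With $F=\Int f$, we have $\Der^{-1}(f\otimes1)=F\otimes1-1\otimes F$.
 Therefore
 \[
  \Int(f\otimes1)=F\otimes1-[F\otimes1]_\E-1\otimes F,
 \]
 which is the rule $\mathsf{IRI}$ applied to $y_0$.
 \qed
\end{example}

\section{Uniqueness of normal forms}
\label{sec:NF}

We can now prove Theorem~A.5 of \cite{RR}.
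The case $\Phi=\{\E\}$ is Theorem~A.3 there, which is the precise form of Theorem~4.2.

\begin{theorem}[Raab and Regensburger]\label{thm:main}
 Let $(\cR,\Der,\Int)$ be an integro-differential ring with constants $\cC$, and let $\Phi$ be a set of linear maps $\cR\to\cC$ containing $\E$.
 With respect to Table~\ref{tab:rules}, each $t\in T$ has exactly one normal form $t{\downarrow}$, and it is a $\cC$-linear combination of the tensors \eqref{eq:forms} described in Lemma~\ref{lem:existence}.
 The map $t\mapsto t{\downarrow}$ induces a linear ring isomorphism
 \[
  \IDO\cong\Tirr,
 \]
 where the product of $s,t\in\Tirr$ is $(s\cdot t){\downarrow}$.
\end{theorem}
\begin{proof}
 We show that an irreducible tensor is determined by its value at $y_0$.
 For $f\in\cR$, let $\bar f:=(\E f)\varepsilon+(f-\E f)\in T$.
 This tensor depends linearly on $f$ and acts on $N$ as $f$ does.
 We have $\bar1=\varepsilon$, and $\bar f=f$ for $f\in\Int\cR$.
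 Define a left linear map $\nu\colon N\to T$, first on $V$ and then on $U$, by
 \[
  \nu(fy_j):=\bar f\cdot\Der^j,\qquad
  \nu(f\otimes g):=\bar f\cdot\Int\cdot\bar g,\qquad
  \nu\big(f[w]_\varphi\big):=\bar f\cdot\varphi\cdot\nu(w).
 \]
 It is well defined since the symbols $\Int$ and $\varphi$ commute with $\cC$.
 By \eqref{eq:values}, we have
 \begin{equation}\label{eq:section}
  \nu(n)\,y_0=n\qquad\text{for all }n\in N.
 \end{equation}
 If absent factors are read as $1$, the tensors \eqref{eq:forms} are the images under $\nu$ of
 \[
  fy_j,\qquad f\otimes g,\qquad f[hy_j]_\varphi,\qquad f[h\otimes g]_\varphi.
 \]
 Here $h\otimes g$ does lie in $V_\varphi$, because $h\in\Int\cR$ when $\varphi=\E$.
 So every $t\in\Tirr$ has the form $\nu(n)$, and \eqref{eq:section} yields $t=\nu(ty_0)$.
 Since $J$ annihilates $y_0$ by Lemma~\ref{lem:module}, we conclude that $\Tirr\cap J=0$.

 By Lemmas~\ref{lem:ideal} and~\ref{lem:existence}, every tensor has a normal form and is congruent modulo $J$ to each of its normal forms.
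 Hence $T=\Tirr\oplus J$, and every normal form of $t$ equals the component of $t$ in $\Tirr$.
 The projection onto $\Tirr$ induces a linear bijection $T/J\to\Tirr$, which carries the product of $T/J$ to the stated one.
\end{proof}

In particular, every element of $J$ reduces to zero.
The resolvability of all ambiguities, which is the input of the proof in \cite{RR}, is thus a consequence here.
The proof also shows that an identity of operators holds as soon as it holds at $y_0$.

\begin{corollary}\label{cor:free}
 The map $L\mapsto Ly_0$ is an isomorphism of left modules from $\IDO$ onto $N$, and $t{\downarrow}=\nu(ty_0)$ for all $t\in T$.
\end{corollary}
\begin{proof}
 We have $t{\downarrow}=\nu((t{\downarrow})y_0)=\nu(ty_0)$, which also gives injectivity.
 Surjectivity follows from \eqref{eq:section}.
\end{proof}

The three summands $\bigoplus_j\cR y_j$, $\cR\otimes\cR$, and $U$ of $N$ therefore give a unique decomposition of each operator into a differential part, an integral part, and a part involving functionals.

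\subsection{Multiplicative functionals}

Let $\Phi_m\subseteq\Phi$ be a set of functionals that are unital ring homomorphisms $\cR\to\cC$.
It may or may not contain $\E$.
To make the operators reflect multiplicativity, one adds the relations
\begin{equation}\label{eq:mult}
 \varphi\cdot f=(\varphi f)\varphi\qquad\text{for }\varphi\in\Phi_m
\end{equation}
to $J$ and uses them, from left to right, as a further rule $\mathsf{\Phi_mR}$.
For this, the letter $\tilde{\mathsf{\Phi}}$ is split into two letters according to membership in $\Phi_m$.
The resulting statement is \cite[Rem.~A.6]{RR}, and for $\Phi_m=\Phi$ it is \cite[Thm.~27]{HRR}.
In our construction, only the projectors have to be changed.

\begin{theorem}
 With the additional relations and rule \eqref{eq:mult}, Theorem~\ref{thm:main} remains true, where now $h$ is absent in \eqref{eq:forms} whenever $\varphi\in\Phi_m$.
 In particular, the last form does not occur for $\varphi=\E$ if $\E\in\Phi_m$.
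\end{theorem}
\begin{proof}
 Lemma~\ref{lem:ideal} persists, since the same generators are added to both ideals.
 The new rule shortens words and excludes exactly the stated factors $h$, so Lemma~\ref{lem:existence} holds with this restriction.
 For $\varphi\in\Phi_m$, we now take
 \[
  \pi_\varphi(fy_j):=(\varphi f)y_j,\qquad
  \pi_\varphi(f\otimes g):=
  \begin{cases}
   (\varphi f)\otimes g&\text{if }\varphi\neq\E,\\
   0&\text{if }\varphi=\E.
  \end{cases}
 \]
 These are left linear projectors and \eqref{eq:piE} still holds, which is all that the proof of Lemma~\ref{lem:module} uses.
 Relation \eqref{eq:mult} holds on $U$ because it holds on $\cR$, and it holds on $V$ because $\pi_\varphi(fv)=(\varphi f)\pi_\varphi v$.
 Finally, $V_\varphi$ contains all $y_j$ and, if $\varphi\neq\E$, all $1\otimes g$.
 So the image of $\nu$ again contains all irreducible tensors, and the proof of Theorem~\ref{thm:main} applies.
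\end{proof}

\end{document}
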